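\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\tW}{\widetilde W}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\PF}{\noindent{\bf Proof}. }
\newcommand{\QED}{\hfill {\bf QED}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\newtheorem{nta}[theorem]{Notation}
\numberwithin{equation}{section}

\title{\bf Symplectic forms invariant under arbitrary circle actions on 4--manifolds}
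\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let the circle act nontrivially on a closed oriented 4--manifold. We determine the homotopy type of the space $S_{inv}$ of invariant symplectic forms. If there are no fixed points, the forms in any one cohomology class make up an empty or contractible space, and $S_{inv}$ is homotopy equivalent to the symplectic cone. The proof rests on a parametric Laudenbach--Blank theorem, valid also for irrational classes. If there are fixed points, $S_{inv}$ is empty or homotopy equivalent to $2^{c+1}$ copies of $(\Omega S^2)^c$, where $c$ counts certain chains of isotropy spheres.

\smallskip
\noindent {\bf AMS classification (2020)}: 53D05, 57S25, 57R30
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected oriented 4--manifold. By a symplectic form we mean a closed 2--form $\om$ with $\om^2>0$. Two such forms are isotopic if a path of cohomologous symplectic forms joins them. One would like to know the homotopy type of the space of symplectic forms, and of its part lying in a given class $a\in H^2(M,\R)$. These spaces are complicated even for the torus: Lou and Zhang \cite{LZ} showed that every class of positive square on $T^4$ contains infinitely many isotopy classes.

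Suppose now that $S^1$ acts nontrivially on $M$, with generating vector field $X$. Dividing by the kernel, we assume that the action is effective. Let $S_{inv}$ be the space of invariant symplectic forms and $S^a_{inv}$ the subspace of those in the class $a$. The aim of this paper is to compute the homotopy types of both spaces for every action.

For free actions the problem was studied by Hajduk and Walczak \cite{HW}. Their main theorem says that $\om\mapsto\iota_X\om$ is a homotopy equivalence from $S_{inv}$ to the space of nonsingular closed 1--forms on $N=M/S^1$ whose class has zero product with the Euler class. The latter space is still infinite dimensional. They found its components by means of the theorem of Laudenbach and Blank \cite{LB}, by which cohomologous nonsingular closed 1--forms on a closed 3--manifold are isotopic. They also computed its fundamental group for $N=T^3$, and proposed the extension to locally free actions.

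Later work determined the classes for which $S^a_{inv}$ is nonempty. This was done by Friedl and Vidussi \cite{FV1,FV2} for free actions and by Bowden \cite{Bow} for actions without fixed points. These classes fill the whole symplectic cone of $M$. The classification up to equivariant symplectomorphism is due to Karshon \cite{Ka} for Hamiltonian actions, and to Henigman \cite{He} for non--Hamiltonian ones with discrete periods. Chakravarthy and Pinsonnault \cite{CP} computed the equivariant symplectomorphism groups of rational ruled surfaces.

Our first main result (Theorem \ref{main1}) concerns actions without fixed points. It says that {\it each $S^a_{inv}$ is empty or contractible, and $\om\mapsto[\om]$ is a Serre fibration and a homotopy equivalence from $S_{inv}$ onto the symplectic cone}. It follows that $S_{inv}$ has contractible components, except for certain free actions over nilmanifolds, where it has the homotopy type of $S^1$ or $S^2$. For a linear action on $T^4$ we get $S^2$.

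The principal ingredient is a parametric Laudenbach--Blank theorem (Theorem \ref{plb}): {\it the nonsingular closed 1--forms in a given class on a closed oriented 3--manifold form an empty or contractible space}. We also prove it relative to a boundary. For rational classes it follows readily from the work of Hatcher and Ivanov on diffeomorphism groups. The difficulty lies in irrational classes, whose leaves are dense. We treat them by complex analysis along the leaves, using Candel's uniformization theorem, the Douady--Earle extension and the Beltrami equation.

This theorem contradicts Proposition 3.3 and Corollary 3.5 of the arXiv version of \cite{HW}, where such a space is claimed to be a homotopy circle for a Heisenberg nilmanifold $N$. The argument there identifies $\Diff_0N$ with $N$ up to homotopy. That is impossible, because $\pi_1N$ is not abelian.

In the last section we allow fixed points, and contractibility then fails. Our second main result (Theorem \ref{main2}) is that {\it $S_{inv}$, if nonempty, is homotopy equivalent to the disjoint union of $2^{c+1}$ copies of $(\Omega S^2)^c$}. Here $c$ is the number of chains of isotropy spheres which miss the extrema of the moment map. We also identify $S^a_{inv}$ with the homotopy fiber of a map between spaces of configurations of points and arcs. As a consequence, {\it for every nontrivial circle action, cohomologous invariant symplectic forms are isotopic through invariant forms}. The other extension proposed in \cite{HW}, to flows of nowhere vanishing vector fields, is not treated here.

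\section{Closed 1--forms and diffeomorphisms}\label{one}

Spaces of forms and smooth maps carry the $C^\infty$ topology. A {\it family} is a continuous family parametrized by a compact polyhedron. A condition imposed near a set, or outside a compact set, is required to hold uniformly in families. Open subsets of Fr\'echet spaces have the homotopy type of CW--complexes, so for them weak equivalences are homotopy equivalences.

We shall often cut off a function $g$ by a function $\chi$ with values in $[0,1]$. If $V$ is a vector field with $V\chi=0$, then for any 1--form $\al$ and $\tau\in[0,1]$
\begin{equation}\label{cut}
\big(\al+d((1-\tau\chi)g)\big)(V)=\tau\chi\,\al(V)+(1-\tau\chi)(\al+dg)(V).
\end{equation}
So no zeros are created if $\al(V)$ and $(\al+dg)(V)$ are positive on the support of $\chi$.

\begin{nta}
In this section $W$ is a compact connected oriented 3--manifold and $\al_0$ is a nonsingular closed 1--form on $W$. If $\partial W\ne\emptyset$, we assume that the restriction of $\al_0$ to $\partial W$ is nonsingular and has closed leaves. Put
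$$\cG=\{g\in C^\infty(W)\mid g|_{\partial W}=0,\ \al_0+dg \text{ is nonsingular}\}.$$
\end{nta}

Apply (\ref{cut}) with $V$ tangent to the parallel tori of a thin collar. It shows that every family in $\cG$ deforms to one which vanishes near $\partial W$. Members which already vanish on a given collar need not be moved.

Let $\tW$ be the universal cover, $\Gamma$ the deck group, $u:\Gamma\to\R$ the period homomorphism of $\al_0$, and $f_0$ a primitive of $\al_0$ on $\tW$. For a family $g_s\in\cG$, $s\in K$, write $\al_s=\al_0+dg_s$ and $f_s=f_0+g_s$. We regard $0$ as an additional parameter value, with $g_0=0$. Choose a family of vector fields $V_s$ tangent to $\partial W$ with $\al_s(V_s)=1$, and denote their flows by $\Phi^s_t$. The flow identifies $\tW$ with $f_s^{-1}(0)\times\R$. Hence the levels of $f_s$ are connected and simply connected, and the leaves of $\al_s$ are their quotients by $\ker u$.

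\begin{lemma}\label{cases}
The manifold $W$ fibers over $S^1$ with a connected fiber $P$, and at least one of the following holds:
\begin{itemize}
\item[(a)] $u(\Gamma)$ is cyclic;
\item[(b)] $P$ has negative Euler characteristic;
\item[(c)] $u(\Gamma)$ is dense and $W=\Gamma\backslash G$, where $G$ is $\R^3$ or the Heisenberg group.
\end{itemize}
\end{lemma}

\PF As in \cite{Ti}, approximate $\al_0$ by a closed form with rational periods, chosen so that its periods vanish on $\ker u$. It defines a fibration with connected fiber $P$. The circles of $\partial P$ are parallel to the boundary leaves of $\al_0$, so $u$ vanishes on them. If $P$ has genus zero, then $u$ vanishes on $\pi_1P$ and (a) holds. Thus if (a) and (b) fail, $W$ is a torus bundle with $b_1\ge2$. Its monodromy is then unipotent, which gives (c). \QED

We recall the following results. The first is due to Hatcher and Ivanov \cite{Ha1,Iv,Ha3}. The second combines the Dehn--Nielsen--Baer theorem with \cite{Sm,EE,ES}.

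\begin{theorem}\label{hi}
(i) For a compact orientable Haken 3--manifold, the diffeomorphisms fixing the boundary pointwise include by a weak equivalence into the self homotopy equivalences fixing the boundary pointwise.

(ii) The same is true for compact connected orientable surfaces other than $S^2$. A homotopy equivalence between two such surfaces which is a diffeomorphism of the boundaries is homotopic rel boundary to a diffeomorphism.
\end{theorem}

Until Theorem \ref{plb} assume that $W\not\cong S^1\times S^2$. Then $W$ is Haken and $\tW$ is contractible. Let $\cD$ be the group of diffeomorphisms of $\tW$ which commute with $\Gamma$ and fix $\partial\tW$ pointwise. Define
$$ev:\cD\to\cG,\qquad ev(\phi)=f_0\circ\phi^{-1}-f_0.$$

\begin{lemma}\label{D}
The group $\cD$ is weakly contractible.
\end{lemma}

\PF The equivariant continuous maps $\tW\to\tW$ fixing the boundary are the sections, prescribed over $\partial W$, of a bundle with fiber $\tW$. So they form a weakly contractible space. This space covers the identity component of the space of homotopy equivalences of $W$ rel boundary, and $\cD$ is the pullback of this covering to the diffeomorphism group. Apply Theorem \ref{hi}(i). \QED

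It therefore suffices to lift families through $ev$. Call a family of equivariant maps $\phi_s:\tW\to\tW$ fixing $\partial\tW$ a {\it leafwise lift} of $g_s$ if $\phi_s$ takes each level $f_0^{-1}(t)$ diffeomorphically onto $f_s^{-1}(t)$, and if $\phi_s(x)$ and all its derivatives along the levels are continuous in $(s,x)$.

\begin{lemma}\label{smooth}
A family in $\cG$ which has a leafwise lift is nullhomotopic.
\end{lemma}

\PF Embed the double of $W$ in a Euclidean space. The map of $W$ induced by $\phi_s$ differs from the inclusion by a vector valued function vanishing on $\partial W$. Decompose this function by a partition of unity subordinate to flow boxes of $\al_0$, convolve in the transverse variable, and project the resulting map back to the double. We get a family of smooth maps fixing $\partial W$, arbitrarily close to the given ones in the leafwise $C^1$ topology. In particular they take $W$ into $W$. Let $\psi_s$ be their lifts close to $\phi_s$, and put
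$$\psi'_s(x)=\Phi^s_{f_0(x)-f_s(\psi_s(x))}(\psi_s(x)).$$
Then $f_s\circ\psi'_s=f_0$. The time in this formula is leafwise $C^1$--small, so $\psi_s'$ is a local diffeomorphism on each level, and hence on $\tW$. It induces a covering $W\to W$ which is an isomorphism on $\pi_1$. Thus $\psi'_s\in\cD$ and $ev(\psi'_s)=g_s$. Now use Lemma \ref{D}. \QED

\begin{lemma}\label{rat}
In case (a) every family has a leafwise lift.
\end{lemma}

\PF The surfaces $f_s^{-1}(t)/\ker u$ are compact and aspherical, and their boundaries do not depend on $s$. Consider the $\ker u$--equivariant diffeomorphisms $f_0^{-1}(t)\to f_s^{-1}(t)$ which fix the boundary. By Theorem \ref{hi}(ii) and the proof of Lemma \ref{D} they form a nonempty weakly contractible space. These spaces are the fibers of a bundle over $K\times\R/u(\Gamma)$. It has a section, and a section is a leafwise lift. \QED

For case (b) we need two more facts. Candel's theorem \cite{Ca} concerns a compact lamination by Riemannian surfaces, all of hyperbolic conformal type. It says that the Poincar\'e metrics of the leaves are transversely continuous, together with all leafwise derivatives. Douady and Earle \cite{DE} extend each homeomorphism of $\partial\mathbb H^2$ to a homeomorphism of the closed disc which is a diffeomorphism of $\mathbb H^2$. Their extension commutes with composition on either side by isometries, including reflections. It is continuous from the uniform topology to the $C^\infty_{loc}$ topology. For related uses of these tools on laminations see \cite{AL,FPV}.

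\begin{lemma}\label{hyp}
In case (b) every family which vanishes near $\partial W$ has a leafwise lift.
\end{lemma}

\PF Suppose first that $W$ is closed. The group $\Gamma$ contains a nonabelian free group, so $\ker u\supset[\Gamma,\Gamma]$ is nonabelian. Hence, for a fixed metric on $W$, all leaves of all the $\al_s$ are of hyperbolic type. Apply Candel's theorem to the lamination of $K\times W$ by these leaves. The levels of the $f_s$ become hyperbolic planes. Their metrics vary continuously and are uniformly equivalent to the metrics induced from $\tW$.

Define equivariant maps
$$a_s(x)=\Phi^s_{-g_s(x)}(x),\qquad b_s(x)=\Phi^0_{g_s(x)}(x).$$
They satisfy $f_s\circ a_s=f_0$ and $f_0\circ b_s=f_s$, and by compactness they are uniformly Lipschitz on levels. The points $x$ and $b_sa_s(x)$ lie on one level of $f_0$ and are joined in $\tW$ by a path of bounded length. Projecting this path to the level by the flow $\Phi^0$ takes bounded time. So the distance between the two points within the level is bounded. The same holds for $a_sb_s$. Thus the maps
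$$a_s:f_0^{-1}(t)\to f_s^{-1}(t)$$
are quasi--isometries, with constants independent of $(s,t)$. Each of them induces a homeomorphism of the circles at infinity. Define $\phi_s$ on $f_0^{-1}(t)$ to be the Douady--Earle extension of that homeomorphism.

The map $\phi_s$ is equivariant by naturality. To check continuity, identify the levels with $\mathbb H^2$, locally in $(s,t)$, by exponential maps. These identifications are continuous in $C^\infty_{loc}$. The $a_s$ become uniform quasi--isometries of $\mathbb H^2$ depending continuously on $(s,t)$. By the stability of quasi--geodesics their boundary maps vary continuously in the uniform topology. Hence $\phi_s$ is a leafwise lift.

If $\partial W\ne\emptyset$, form the double of $W$ using a collar whose lines are tangent to $\ker\al_0$. The forms $\al_s$ extend smoothly and symmetrically. Since $W$ is a retract of the double, $\Gamma$ injects into its fundamental group. So the construction applies to the double, and we carry it out with a symmetric metric and symmetric $V_s$.

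In the universal cover of the double, $\tW$ is a region bounded by walls, each fixed pointwise by a lift of the reflection. This lift acts isometrically on each level, so the wall meets the level in a geodesic. The map $a_s$ fixes this geodesic and preserves its two sides. As $\phi_s$ commutes with the reflection and agrees with $a_s$ at infinity, it preserves the geodesic, its direction and its sides. Hence $\phi_s(\tW)=\tW$, and $\phi_s$ maps every leaf of $\partial\tW$ increasingly to itself. Linear interpolation in arc length is an equivariant leafwise isotopy from $\phi_s|_{\partial\tW}$ to the identity. Spread it over the collar, and precompose $\phi_s$ with the inverse of the resulting map. This gives a leafwise lift. \QED

In case (c) every class contains a left invariant form. As $W$ is closed, replacing $\al_0$ by a cohomologous nonsingular form only translates $\cG$. So we may assume that $f_0:G\to\R$ is a homomorphism. The next proof contracts Beltrami coefficients as in \cite{EE}. Its first step, for linear foliations of tori, is due to Glutsyuk \cite{Gl}.

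\begin{lemma}\label{nil}
In case (c) the group $\cD_0=ev^{-1}(0)$ is weakly contractible.
\end{lemma}

\PF The subgroup $A=\ker f_0$ is normal and isomorphic to $\C$. Its right action on $W$ gives leafwise operators $\partial,\bar\partial$ and leafwise forms $dz,d\bar z$. The action is uniquely ergodic. Indeed, an invariant measure is invariant under $[G,G]\subset A$, so it is determined by its image in the torus $W/[G,G]$, on which $A$ acts by a dense group of translations. Integrals below are taken with respect to the invariant probability measure.

The elements of $\cD_0$ have the form $x\mapsto x\cdot h(x)$ with $h\in C^\infty(W,\C)$. The leafwise Jacobian $|1+\partial h|^2-|\bar\partial h|^2$ has integral $1$. By the covering argument of Lemma \ref{smooth},
$$\cD_0=\{h\in C^\infty(W,\C)\mid |1+\partial h|>|\bar\partial h|\}.$$

{\it Step 1: the Beltrami equation.} Let $R$ be the representation of $G$ on $L^2(W)$ by right translations. By the spectral theorem for $R|_A$, let $B$ be the operator with symbol $\bar\xi/\xi$ for $\xi\ne0$ and $0$ for $\xi=0$. The $A$--invariant functions are constant, so
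$$\textstyle\int Bq=0,\qquad \|Bq\|^2=\|q\|^2-|\int q|^2,\qquad B\bar\partial=\bar\partial B=\partial .$$
Conjugating $B$ by $R_y$, $y\in G$, composes the symbol with a linear map depending smoothly on $y$. The symbol is smooth off $0$ and homogeneous of degree zero. Therefore $y\mapsto R_yBR_y^{-1}$ is smooth in the operator norm.

For $\mu\in C^\infty(W,\C)$ with $|\mu|<1$ put
$$q=(1-\mu B)^{-1}\mu,\qquad p=1+Bq,\qquad \zeta_\mu=p\,dz+q\,d\bar z.$$
The vector $R_yq=(1-(R_y\mu)R_yBR_y^{-1})^{-1}R_y\mu$ is a smooth function of $y$, with derivatives continuous in $\mu$. The same is true of $R_yp$. By the Sobolev lemma $p$ and $q$ are smooth on $W$ and depend continuously on $\mu$. We have $q=\mu p$ and $\bar\partial p=\partial q$. So $\zeta_\mu$ is leafwise closed, and it is holomorphic for the complex structure defined by $dz+\mu\,d\bar z$.

We claim that $p$ has no zeros. It does not vanish identically on any leaf, since leaves are dense and $\int p=1$. So its zeros on a leaf are isolated and have positive winding number, and they persist under small changes of $\mu$. The set of $\mu$ for which $p$ has a zero is therefore open. It is closed since $W$ is compact, and it does not contain $\mu=0$. Hence it is empty.

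Thus $|p|>|q|$. For $b=\int q$ we get $1-|b|^2=\int(|p|^2-|q|^2)>0$. The form
$$\zeta'_\mu=(\zeta_\mu-b\,\overline{\zeta_\mu})/(1-|b|^2)$$
is leafwise closed and has mean value $dz$. At each point it is an orientation preserving isomorphism from the tangent plane of the leaf to $\C$.

{\it Step 2: the contraction.} Let $h_s$ be a family in $\cD_0$ and $\mu_s=\bar\partial h_s/(1+\partial h_s)$. For $\mu=\mu_s$ the solution is $q=\bar\partial h_s$. So the forms $\theta_{s,\tau}=\zeta'_{\tau\mu_s}-dz$, $\tau\in[0,1]$, join $0$ to the leafwise differential $dh_s$.

These forms need not be exact, so we approximate them. On a level $\C$ choose a primitive $w$ of $\theta_{s,\tau}$, and let $h_{s,\tau}(z)$ be $w(z)$ minus the average of $w$ over the disc of radius $r$ about $z$. This is independent of the choice of $w$ and defines a family of smooth functions on $W$. The difference $\theta_{s,\tau}-dh_{s,\tau}$ is the disc average of $\theta_{s,\tau}$. By unique ergodicity it tends to zero as $r\to\infty$, uniformly on $W$ and in $(s,\tau)$. For large $r$ it follows that $h_{s,\tau}\in\cD_0$, and that the segment from $h_{s,1}$ to $h_s$ lies in $\cD_0$. Since $h_{s,0}=0$, the family is nullhomotopic. \QED

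\begin{theorem}\label{plb}
The space $\cG$ is contractible. In particular, on a closed connected oriented 3--manifold the space of nonsingular closed 1--forms in any real cohomology class is empty or contractible.
\end{theorem}

\PF Let $W\not\cong S^1\times S^2$. Cases (a) and (b) follow from Lemmas \ref{smooth}, \ref{rat} and \ref{hyp}. In case (c) the map $ev$ is onto by the Laudenbach--Blank theorem \cite{LB}, additive constants being realized by the flow $\Phi^0$. It has local sections by Moser's argument. So it is a bundle with fiber $\cD_0$, and Lemmas \ref{D} and \ref{nil} apply.

Let $W=S^1\times S^2$, where we may take $\al_0=d\theta$. By \cite{LB} the diffeomorphisms preserving $[d\theta]$ act transitively on the nonsingular forms in this class, again with local sections. Consider the subgroup of maps $(\theta,x)\mapsto(\theta+\theta_0,Q(\theta)x)$ with $Q:S^1\to O(3)$. Its inclusion in the whole group is a weak equivalence by \cite{Ha2,Ha3}. So is its inclusion in the stabilizer of $d\theta$, by Smale's theorem $\Diff(S^2)\simeq O(3)$ \cite{Sm}. Hence the orbit is weakly contractible.

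Finally, for closed $W$ the space $\cG$ is the product of $\R$ and the space of nonsingular forms in the class $[\al_0]$. \QED

We shall also need the following known counterpart for functions.

\begin{lemma}\label{conc}
Let $P$ be a compact connected oriented surface. The space of functions on $P\times[0,1]$ which have no critical points and agree with the projection to $[0,1]$ near the boundary is weakly contractible.
\end{lemma}

\PF By \cite{Ce} this space is weakly equivalent to the concordance group $C(P)$. For $P\neq S^2$ compare the fibration
$$\Diff(P\times[0,1]\ \mathrm{rel}\ \partial)\to C(P)\to\Diff(P\ \mathrm{rel}\ \partial)$$
with its analogue for homotopy equivalences, whose total space is contractible, and use Theorem \ref{hi}. The group $C(S^2)$ is the fiber of the restriction from $\Diff(D^3)$ to the embeddings of a smaller ball. Both spaces are equivalent to $O(3)$, the first by \cite{Ha3}. \QED

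\section{Homotopy classification of symplectic forms invariant under locally free circle actions}\label{free}

Let $F\subset M$ be the fixed point set and $\pi:M\to N=M/S^1$ the projection. A form is {\it basic} if it is invariant and annihilated by $\iota_X$. The first three lemmas allow $F\neq\emptyset$. The first is taken from \cite[Lemma 2.7]{HW}; see also \cite{Ka}.

\begin{lemma}\label{con}
The fibers of the map $\om\mapsto\iota_X\om$ on $S_{inv}$ are convex.
\end{lemma}

\PF If $\iota_X(\om-\om')=0$, then $(\om-\om')^2=0$, because $X\neq0$ on a dense set. Hence $((1-\tau)\om+\tau\om')^2=(1-\tau)\om^2+\tau\om'^2>0$. \QED

\begin{lemma}\label{aff}
Let $\ell$ be a continuous affine surjection between Fr\'echet spaces, and let $O$ be an open set meeting each fiber of $\ell$ in a convex set. Then $\ell:O\to\ell(O)$ is a homotopy equivalence.
\end{lemma}

\PF By Michael's selection theorem $\ell$ has a continuous section. Its translates give local sections with values in $O$, and a partition of unity combines them into a section over $\ell(O)$. The set $O$ retracts onto this section along segments. \QED

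In place of inflation we use a duality argument in the manner of Sullivan \cite{Su}.

\begin{lemma}\label{dual}
Let $\sigma$ be a closed invariant 2--form such that $\al=\iota_X\sigma$ has no zeros on $U=M\setminus F$. Let $\nu$ be a positive volume form equal to $\sigma^2$ near $F$. Suppose that every distribution $T$ on $U$ with $dT\wedge\al=0$ annihilates $\nu-\sigma^2$. Then there is $\om\in S_{inv}$ with $[\om]=[\sigma]$ and $\iota_X\om=\al$.
\end{lemma}

\PF These distributions are exactly the ones which annihilate all forms $\al\wedge d\gamma$, where $\gamma$ is a 2--form compactly supported in $U$. By the Hahn--Banach theorem we can choose $\gamma$ so that $\sigma^2+2\al\wedge d\gamma$ is uniformly close to $\nu$, hence positive. Averaging makes $\gamma$ invariant and keeps positivity. Put $\om=\sigma+d\iota_X\gamma$. The added term is basic, so its square is zero and $\iota_X\om=\al$. Contracting the 5--form $\sigma\wedge d\gamma=0$ with $X$ gives $\sigma\wedge d\iota_X\gamma=\al\wedge d\gamma$. Thus $\om^2=\sigma^2+2\al\wedge d\gamma>0$. \QED

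Suppose that $\al=dH$, where $H$ is real or circle valued and has connected levels in $U$. Then each such $T$ is pulled back by $H$, and the hypothesis says that $H_*\nu=H_*\sigma^2$. We control $H_*\sigma^2$ by the localization formula \cite{BV}:
\begin{equation}\label{loc}
\int_M\varphi''(H)\,\sigma^2=C\sum_p\frac{\varphi(H(p))}{e_p}.
\end{equation}
Here $\varphi$ is any smooth function vanishing near the values of $H$ on fixed surfaces, $p$ runs over the isolated fixed points, $e_p$ is the product of the weights at $p$, and $C>0$ is a universal constant.

\medskip

For the rest of this section $F=\emptyset$. Basic forms compute $H^*(N,\R)$. Contraction with $X$ defines $\pi_*:H^2(M,\R)\to H^1(N,\R)$. By the Gysin sequence its image is $L=\{u\mid u\cup e=0\}$, where $e$ is the real Euler class.

\begin{nta}
Let $\cN^u$ be the space of nonsingular closed basic 1--forms in the class $u\in H^1(N,\R)$, and let $\cN_H$ be the set of $u$ with $\cN^u\ne\emptyset$. Put
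$$\cC=\{a\in H^2(M,\R)\mid a^2>0,\ \pi_*a\in\cN_H\}.$$
\end{nta}

By \cite{FV2,Bow}, $\cC$ is the set of classes of all symplectic forms on $M$, invariant or not.

A nontrivial stabilizer acts on the slice $\R^3$ by rotations about an axis. So the nonfree orbits form a surface $E\subset M$, and $E/S^1$ is a link in $N$. Let $W$ be the exterior of this link.

\begin{lemma}\label{orb}
For $u\in\cN_H$ the space $\cN^u$ is contractible.
\end{lemma}

\PF Fix $\al_0\in\cN^u$ and a family $\al_0+dg_s$ in $\cN^u$, with $g_s$ invariant. Along $E$ an invariant 1--form vanishes on the normal directions. So all these forms restrict to nonsingular forms on the circles $E/S^1$. Having equal periods, they induce the same orientation there.

Near $E$ choose an invariant vector field $V$, tangent to $E$ and to the boundaries of its tubular neighborhoods, with $\al_0(V)>0$. The whole family is positive on $V$ close to $E$. By (\ref{cut}) it deforms to a family with $g_s=0$ near $E$. Define $W$ by removing a still smaller tube. The form $\al_0$ is nonsingular on $\partial W$, and its leaves there are closed since its periods on the meridians vanish. By Theorem \ref{plb} the family $g_s|_W$ is nullhomotopic in $\cG$. The nullhomotopy can be chosen to vanish near $\partial W$, and then it extends by zero. \QED

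We can now prove the first main result. The equality of the image with $\cC$ is known from \cite{FV1,Bow}.

\begin{theorem}\label{main1}
Let $S^1$ act on $M$ without fixed points. Then $S^a_{inv}$ is contractible for $a\in\cC$ and empty otherwise. Both maps
$$S_{inv}\longrightarrow\cC\longrightarrow\cN_H\cap L,\qquad \om\mapsto[\om]\mapsto\pi_*[\om],$$
are homotopy equivalences, and the first is a Serre fibration.
\end{theorem}

\PF Clearly $[\om]\in\cC$ for $\om\in S_{inv}$. Let $a\in\cC$ and $u=\pi_*a$. If $\eta$ is a connection form and $g$ is invariant, then $\iota_Xd(g\eta)=-dg$. So $\iota_X$ maps the invariant representatives of $a$ onto the basic representatives of $u$.

Take $\al\in\cN^u$ and an invariant representative $\sigma$ of $a$ with $\iota_X\sigma=\al$. We check the hypothesis of Lemma \ref{dual}. If the periods of $\al$ are dense, a distribution $T$ with $dT\wedge\al=0$ comes from a distribution on $\R$ invariant under a dense group of translations. So it is constant, and any volume form $\nu$ of total volume $a^2$ will do. If the periods are discrete, then $\al=dH$ for a fibration $H$ over a circle, with connected fibers. By (\ref{loc}) the density of $H_*\sigma^2$ is constant, and it is positive since $a^2>0$. We obtain $\nu$ by multiplying any volume form by a function of $H$.

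Thus $\iota_X$ maps $S^a_{inv}$ onto $\cN^u$. By Lemmas \ref{con}, \ref{aff} and \ref{orb}, $S^a_{inv}$ is contractible.

The map $S_{inv}\to\cC$ is the restriction of a linear projection to an open set, so it is a Serre microfibration. A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{We}, and hence a weak equivalence.

Finally, a fiber of $\pi_*$ consists of the classes $a+\pi^*b$ with $b\in H^2(N,\R)$. Their square is an affine function of $b$, whose linear part is a nonzero multiple of $b\mapsto b\cup\pi_*a$. Since $0\notin\cN_H$, Poincar\'e duality shows that $\cC$ meets the fiber over each point of $\cN_H\cap L$ in an open half--space. Apply Lemma \ref{aff}. \QED

\begin{cor}
Suppose that $F=\emptyset$ and $S_{inv}\neq\emptyset$. If the action is free and $N$ is $T^3$ or a Heisenberg nilmanifold, then $S_{inv}\simeq S^{\dim L-1}$. In all other cases $S_{inv}$ has finitely many components, and each is contractible.
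\end{cor}

\PF On a nilmanifold, left invariant forms show that $\cN_H$ consists of all nonzero classes. If $b_1(N)=1$, then $\cN_H\cap L$ consists of two rays. In the remaining cases the open set $\cN_H$ contains a class with dense periods. By Lemma \ref{cases}, $W$ then has a fiber of negative Euler characteristic. By \cite{Th} and \cite[Theorem 1]{Bow}, $\cN_H\cap L$ is the intersection of $L\subset H^1(W,\R)$ with the open cones over the fibered faces of the Thurston ball of $W$. These cones are disjoint, convex and finite in number. \QED

\begin{ex}\rm
For a linear action on $T^4$ the forms with constant coefficients give a section of $S_{inv}\to\cC$. So their inclusion is a homotopy equivalence, and $S_{inv}\simeq S^2$. For a nontrivial circle bundle over $T^3$ we get $S_{inv}\simeq S^1$. The fundamental groups in these two cases were found in \cite{HW}.
\end{ex}

\section{Circle actions with fixed points}\label{fix}

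Assume now that $F\ne\emptyset$ and fix $\om_0\in S_{inv}$. By McDuff's theorem \cite{MD}, every $\om\in S_{inv}$ has a moment map $H$, with $dH=\iota_X\om$. We recall some facts from \cite{Ka}. The function $H$ is Morse--Bott with critical set $F$. Each of its two extremal sets is a point or a connected surface. The other fixed points, called {\it interior}, are isolated and have index two. The points with finite nontrivial stabilizer lie on {\it isotropy spheres}, each of which has two isolated fixed points as poles.

The interior points are the isolated fixed points with $e_p<0$, so they do not depend on $\om$. Let $F_-$ and $F_+$ be the minimum and the maximum of the moment map $H_0$ of $\om_0$. Rescale so that $H_0(F_-)=0$ and $H_0(F_+)=1$, and put $a=[\om_0]$.

\begin{nta}
Let $c$ be the number of components of the set of points with nontrivial stabilizer which miss $F_-\cup F_+$ and are not single points. Let $\cH$ be the space of invariant Morse--Bott functions with critical set $F$ which have minimum $0$ on $F_-$, maximum $1$ on $F_+$, and index two at the interior points. Put $\cH^a=\{H\in\cH\mid H=H_0\text{ on }F\}$.
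\end{nta}

The number $c$ depends only on the action and the orientation. Let $S'$ be the space of forms in $S_{inv}$ with moment map in $\cH$. Then $S_{inv}\cong(\R\setminus\{0\})\times S'$.

\begin{lemma}\label{mom}
The moment map gives weak equivalences $S'\to\cH$ and $S^a_{inv}\to\cH^a$.
\end{lemma}

\PF For a closed invariant form $\sigma$ put $A_\pm=\int_{F_\pm}\sigma$. Surfaces are oriented by $\om_0$, and $A_\pm=0$ if $F_\pm$ is a point.

{\it Step 1.} Suppose that $\iota_X\sigma=dH$ with $H\in\cH$, and that $A_\pm>0$ whenever $F_\pm$ is a surface. We claim that $H$ is the moment map of an invariant symplectic form cohomologous to $\sigma$.

Adding the differential of a basic 1--form, we make $\sigma$ positive on the fixed surfaces. On the normal spaces to $F$ the form $\sigma$ is determined by the Hessian of $H$. It is nondegenerate there, and it induces the same orientation as $\om_0$ because the indices of $H$ and $H_0$ agree. So $\sigma^2>0$ near $F$. The density of $H_*\sigma^2$ on $(0,1)$ is therefore positive near both ends. It is concave by (\ref{loc}), hence positive everywhere.

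Let $\nu_1$ be a volume form equal to $\sigma^2$ near $F$. Let $\chi$ be a cutoff function equal to $1$ near the interior points and supported in balls of radius $\delta$ about them. In Morse coordinates one sees that the density of $H_*(\chi\sigma^2)$ is $O(\delta^2)$. So for small $\delta$ the function
$$k=H_*((1-\chi)\sigma^2)\,/\,H_*((1-\chi)\nu_1)$$
is smooth and positive, and it equals $1$ near $0$ and $1$. The volume form $\nu=\chi\sigma^2+(1-\chi)k(H)\nu_1$ equals $\sigma^2$ near $F$ and satisfies $H_*\nu=H_*\sigma^2$.

The levels of $H$ are connected, since all indices and coindices are even \cite{At}. Near an interior point a level is a cone over a torus, so it stays connected when the point is removed. Lemma \ref{dual} proves the claim.

{\it Step 2.} For an invariant 1--form $\lambda$ we have $\iota_Xd\lambda=-d(\lambda(X))$. The functions $\lambda(X)$ are exactly the invariant functions vanishing on $F$, by Hadamard's lemma and averaging. With Step 1 this shows that the image of $S^a_{inv}$ is $\cH^a$. Lemmas \ref{con} and \ref{aff} give the second equivalence.

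{\it Step 3.} Pairs $(\sigma,H)$ with $\sigma$ closed and invariant and $\iota_X\sigma=dH$ represent the classes in $H^2_{S^1}(M,\R)$. Restriction to $F$ records the values $H|_F$ and the areas of the fixed surfaces. Restriction is injective and $H_0$ is equivariantly perfect \cite{Ki}. If there are $i$ interior points and $j$ fixed surfaces, the image therefore has dimension $i+j+1$, in a space of dimension $i+j+2$.

The equation of this hyperplane can be read from symplectic forms near $\om_0$. For them the area of the reduced space is a piecewise linear function running from $A_-$ to $A_+$. Its initial slope $\kappa$, and the drop $\kappa_p>0$ of its slope at an interior point $p$, depend only on the action \cite[Section 2]{Ka}. For $H(F_-)=0$ and $H(F_+)=1$ this gives
$$A_+-A_-=\ell(H),\qquad\text{where}\quad \ell(H)=\kappa-\sum_p\kappa_p(1-H(p)).$$
The equation is nontrivial because $i+j=b_2(M)>0$. By Steps 1 and 2 the image of $S'$ is $\ell^{-1}(J)\subset\cH$. Here $J$ is $\R$, an open half--line or $\{0\}$, according as $j=2,1$ or $0$. By Lemmas \ref{con} and \ref{aff}, $S'\simeq\ell^{-1}(J)$.

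If $i=0$, then $\ell$ is constant and $\ell^{-1}(J)=\cH$. Otherwise compose $H$ with the flow of $t(1-t)\partial_t$ on $[0,1]$. Along each orbit $\ell$ has positive derivative and sweeps out the interval $(\kappa-\sum\kappa_p,\kappa)$. So $\ell$ is a trivial fibration of $\cH$ over this interval. The interval meets $J$ in a convex set containing $\ell(H_0)$. Hence $\ell^{-1}(J)\subset\cH$ is a homotopy equivalence. \QED

To study $\cH$ we give $Y=(M\setminus(F_-\cup F_+))/S^1$ a smooth structure, using charts as in \cite{KT}. Near an interior point $p$ choose coordinates $(z,w)$ in which the weights are $(m,-n)$, with $m,n\ge1$ coprime, and
$$H_0=H_0(p)+|z|^2-|w|^2.$$
The map $(H_0,z^nw^m)$ is a homeomorphism from the local orbit space to an open set in $\R\times\C$, and it is a local diffeomorphism at free orbits. We take it as a chart.

A $\Z_k$--isotropy sphere with its poles removed has a tubular neighborhood modelled on $(S^1\times_{\Z_k}\C)\times(t_1,t_2)$, with last coordinate $H_0$. If $\zeta$ is the coordinate in $\C$, we use the chart $(H_0,\zeta^k)$. Near an interior pole the coordinates $(z,w)$ provide such a neighborhood, with $\zeta^k=z^nw^m$. By uniqueness of invariant tubular neighborhoods we can make the two agree there, up to an orthogonal transformation of $\C$. The charts are then compatible.

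Now $t=H_0$ is a proper submersion $Y\to(0,1)$. The nonfree orbits form isolated points and smooth arcs transverse to the levels. Flowing along a vector field tangent to the arcs we identify
$$Y=\Sigma\times(0,1),$$
where $\Sigma$ is a closed connected oriented surface. The nonfree orbits become finitely many disjoint closed subsets $\{x_j\}\times I_j$. Each $I_j$ is a point (when $m=n=1$), a compact interval, a half--open interval, or all of $(0,1)$. In the last three cases we speak of {\it segments}. Exactly $c$ segments are compact.

Let $\cF$ be the space of those $H\in\cH$ which are smooth on $Y$ and equal to $t$ outside a compact subset of $Y$. In the charts one sees that a smooth function $f$ on $Y$, equal to $t$ outside a compact set, belongs to $\cF$ if and only if it has no critical points and $\partial_tf\ne0$ on all segments. Indeed, at an interior point with $m+n\geq3$ the quadratic part of $f$ on $M$ is $\partial_tf\cdot(|z|^2-|w|^2)$. If $m=n=1$, every nonzero linear function of $(|z|^2-|w|^2,zw)$ is a nondegenerate quadratic form of index two.

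\begin{lemma}\label{quot}
The inclusions $\cF\subset\cH$ and $\cF\cap\cH^a\subset\cH^a$ are weak equivalences.
\end{lemma}

\PF We deform any family in $\cH$ into $\cF$, without changing the values on $F$, so that members of $\cF$ stay in $\cF$. Both steps have the form $H+\tau\chi(\widehat H-H)$, where $\widehat H$ is a local model and both $\chi$ and $\widehat H$ are smooth on $Y$.

First we work near $F$. Let $r$ be the distance to $F$. Near $F_\pm$ take $\widehat H=H_0$, and put $\varrho=H_0$ or $1-H_0$ respectively at the minimum and the maximum. At an interior point $p$ write the quadratic part of $H$ as $Q+b(|z|^2+|w|^2)$ with $Q$ traceless. By invariance $Q$ is a linear function in the chart of $Y$. Its eigenvalues are $\pm\|Q\|$, and index two means that $|b|<\|Q\|$. Take
$$\widehat H=H(p)+Q,\qquad \varrho=(|z|^2-|w|^2)^{2(m+n)}+|z^nw^m|^4.$$
In all cases the convex combinations of $H$ and $\widehat H$ are nondegenerate along $F$, of the same index. Their differentials thus have norm at least $C_1r$ near $F$, uniformly in the family. Moreover $|H-\widehat H|\le C_2r^2$ and $|d\log\varrho|\le C_2/r$. Let $\chi=\beta(\epsilon\log\varrho)$, where $\beta=1$ on $(-\infty,-2]$ and $\beta=0$ on $[-1,\infty)$. The term $(\widehat H-H)d\chi$ is $O(\epsilon r)$, so for small $\epsilon$ the deformation stays in $\cH$.

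It remains to treat a compact part of each isotropy sphere, away from the poles. There take $\widehat H(\zeta,t)=H(0,t)$. By $\Z_k$--invariance $H-\widehat H$ vanishes to second order at $\zeta=0$. Let $\chi$ be the product of a cutoff function of $|\zeta^k|^2/\epsilon$ and a cutoff function of $t$. The latter is chosen equal to $1$ except close to the poles, where the family is already smooth on $Y$. This deformation is supported away from $F$ and is $C^1$--small for small $\epsilon$. \QED

Let $P$ be $\Sigma$ with those points $x_j$ removed for which $I_j=(0,1)$. Let $\Lambda\subset P\times(0,1)$ be the union of the remaining sets $\{x_j\}\times I_j$. Denote by $\cE$ the space of functions on $P\times(0,1)$ which have no critical points and equal $t$ outside a compact set. It is weakly contractible by Lemma \ref{conc}.

Apply (\ref{cut}) to $\al=dt$, $g=f-t$ and $V=\partial_t$, with $\chi$ a function on $\Sigma$ supported near the removed points. It shows that
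\begin{equation}\label{E}
\cE'=\{f\in\cE\mid \partial_tf\ne0\text{ on the segments of }\Lambda\}\ \subset\ \cF
\end{equation}
is a weak equivalence. The same holds after intersecting both sides with $\cH^a$.

Let $\Emb$ be the space of smooth embeddings $\Lambda\to P\times(0,1)$ which agree with the inclusion outside a compact set. Let $\Emb^t$ be the subspace of embeddings which preserve $t$.

\begin{lemma}\label{emb}
The space $\Emb^t$ is connected, and $\pi_1\Emb^t\to\pi_1\Emb$ is onto.
\end{lemma}

\PF Let $\Lambda$ have $l$ compact components. Shrinking the segments along themselves, we see that $\Emb$ is weakly equivalent to an $(S^2)^c$--bundle over the space of ordered configurations of $l$ points in $P\times(0,1)$. The diagonals have codimension three, so $\pi_1\Emb=(\pi_1P)^l$.

We use induction on the number of components of $\Lambda$. Forgetting one component $\{x\}\times I$ is a fibration of the spaces $\Emb^t$. Its fiber $Z$ consists of the paths $\gamma:I\to P$ whose graphs miss the other components, and which equal $x$ near the open end of $I$ if there is one. It suffices to show that $Z$ is connected, and that $\pi_1Z\to\pi_1P$ is onto when $I$ is compact.

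Traverse $I$, starting from the open end if there is one, in steps containing at most one level at which other components begin or end. The space of extensions of a given path over one step is equivalent to the homotopy fiber of an inclusion $P\setminus D'\subset P\setminus D$, where $D\subset D'$ are finite sets. It is connected, since this inclusion is onto on $\pi_1$. So $Z$ fibers, with connected fibers, over the space of initial positions. That space is a point if $I$ is half--open, and the complement of a finite set in $P$ if $I$ is compact. \QED

\begin{theorem}\label{main2}
Let $S^1$ act nontrivially on $M$ with fixed points, and suppose that $S_{inv}\ne\emptyset$.
\begin{itemize}
\item[(i)] The space $S_{inv}$ has $2^{c+1}$ components, each homotopy equivalent to $(\Omega S^2)^c$.
\item[(ii)] For $\om_0\in S_{inv}$ and $a=[\om_0]$, the space $S^a_{inv}$ is weakly equivalent to the homotopy fiber of $\Emb^t\subset\Emb$. It is connected.
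\end{itemize}
\end{theorem}

\PF (i) By Lemmas \ref{mom} and \ref{quot} and by (\ref{E}), $S_{inv}$ is weakly equivalent to two copies of $\cE'$. Let $y_1,\dots,y_c$ be the midpoints of the compact segments, and put
$$\cE''=\{f\in\cE\mid \partial_tf(y_j)\ne0,\ j=1,\dots,c\}.$$
Given a family in $\cE''$, choose a compactly supported vertical isotopy which fixes the $y_j$ and maps each segment into itself. Let it shrink the compact segments close to their midpoints, and push the half--open ones into the region where the family equals $t$. Precomposition with this isotopy moves the family into $\cE'$ and preserves $\cE'$. So $\cE'\subset\cE''$ is a weak equivalence.

The directions of the covectors $df(y_j)$ define a map $\cE\to(S^2)^c$. It is a fiber bundle, as one sees by rotating small balls about the $y_j$. Since $\cE$ is weakly contractible, the fiber is weakly equivalent to $(\Omega S^2)^c$. The space $\cE''$ is the preimage of $2^c$ disjoint products of open hemispheres. This proves (i).

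(ii) In the same way $S^a_{inv}$ is weakly equivalent to the space of $f\in\cE'$ which equal $t$ at the fixed points. Such an $f$ restricts on each segment to an increasing diffeomorphism of $I_j$. These restrictions form a convex set. The restriction map is a fibration, because isotopies of the segments extend to vertical isotopies. So $S^a_{inv}$ is weakly equivalent to the fiber
$$\cE_\Lambda=\{f\in\cE\mid f=t\text{ on }\Lambda\}.$$

Let $\Diff_c$ be the group of compactly supported diffeomorphisms of $P\times(0,1)$. By Moser's argument and by isotopy extension, the maps
$$\cE\longleftarrow\Diff_c\longrightarrow\Emb,$$
given by $\phi\mapsto t\circ\phi$ and $\phi\mapsto\phi|_\Lambda$, are fibrations. The preimage of $\cE_\Lambda$ under the first equals the preimage of $\Emb^t$ under the second. Hence the inclusions $\cE_\Lambda\subset\cE$ and $\Emb^t\subset\Emb$ have weakly equivalent homotopy fibers. The first of these fibers is equivalent to $\cE_\Lambda$, as $\cE$ is weakly contractible. The second is connected by Lemma \ref{emb}. \QED

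Theorems \ref{main1} and \ref{main2}, with the equivariant Moser argument, give the following.

\begin{cor}
For any nontrivial circle action on a closed connected 4--manifold, two cohomologous invariant symplectic forms are carried one to the other by an equivariant isotopy.
\end{cor}

We end by showing that fixed points cannot be allowed in Theorem \ref{main1}.

\begin{ex}\rm
Let $S^1$ rotate the second factor of $\Sigma\times S^2$, where $\Sigma$ has positive genus. A small equivariant blow--up at a point of $F_-$ creates an interior point with weights $(1,-1)$.

Make two such blow--ups, of different sizes. Then $c=0$, so $S_{inv}$ has two contractible components. The set $\Lambda$ consists of two points on different levels, so $\Emb^t=\Sigma\times\Sigma$. Fixing the first point, we find that $S^a_{inv}$ is the homotopy fiber of $\Sigma\to\Sigma\vee S^2$. Thus
$$S^a_{inv}\simeq\Omega\Big(\bigvee_{\pi_1\Sigma}S^2\Big),$$
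and $\pi_1S^a_{inv}$ is free abelian of infinite rank.

Alternatively, create $c$ interior points and then blow up each of them. This gives $c$ disjoint $\Z_2$--isotropy spheres which miss $F_\pm$, so every value of $c$ occurs. For $c>0$ the space $S_{inv}$ has homology in infinitely many degrees. It is then not homotopy equivalent to any open subset of $H^2(M,\R)$.
\end{ex}

\end{document}
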